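# Sharper Space Bounds for Linear Algebra in the Sliding Window Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study spectral and low-rank approximation of the matrix formed by the last $W$ rows of a stream of $n$ rows in $\mathbb R^d$ with condition number $\kappa$. Braverman et al. (FOCS 2020) gave a randomized $(1\pm\varepsilon)$ spectral approximation that stores $O(d\varepsilon^{-2}\log n\log\kappa)$ rows. We improve this in two ways.

First, we give a deterministic sketch with $O(d\varepsilon^{-1}\log W\log\kappa)$ rows, and show that every algorithm needs $\Omega(d^2\varepsilon^{-1}\log\kappa)$ bits. The correct dependence on $1/\varepsilon$ is therefore linear.

Second, when the output must consist of rescaled input rows, we store $O(d(\varepsilon^{-2}+\varepsilon^{-1}\log n)\log\kappa)$ rows. We also prove a lower bound of $\Omega(d\varepsilon^{-2}\log\kappa)$ rows, so this is optimal up to a constant factor for $\varepsilon\le1/\log n$. The main tool is a structural result: a leverage score sample that is too small for the matrix Chernoff bound can still be reweighted into a spectral approximation. Both algorithms extend to rank $k$ approximation.

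## 1 Introduction

In many data streams only recent records matter. The *sliding window model* [DGIM02] captures this by asking for answers about the last $W$ updates, using much less memory than is needed to store them. Braverman, Drineas, Musco, Musco, Upadhyay, Woodruff, and Zhou [BDM+20] gave the first relative-error algorithms for basic matrix problems in this model. Each update is a row, the window is a matrix $A$, and $G=A^\top A$. We consider two of their problems.

**Spectral Approximation.** Output a matrix $B$ with $(1-\varepsilon)G\preceq B^\top B\preceq(1+\varepsilon)G$.

**Low-Rank Approximation/Projection-Cost Preservation.** The cost of a rank $k$ orthogonal projection $P$ is $\|A-AP\|_F^2$. Low-rank approximation asks for a projection whose cost is within a factor $1+\varepsilon$ of the minimum. A projection-cost preservation is a matrix $B$ with $\|B-BP\|_F^2=(1\pm\varepsilon)\|A-AP\|_F^2$ for every such $P$.

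The algorithms of [BDM+20] are *row sampling* algorithms: they output rescaled input rows, and a discarded row is never output later. Subsequent work has treated $\ell_p$ embeddings [WY23], insertion-only streams [WWXZ26], and online sampling against adaptive inputs [GKP+26]. Optimal sliding window sketches are known for the weaker additive error $\varepsilon\|A\|_F^2$ [YWL+24]. To our knowledge, the bounds of [BDM+20] have remained the best for the two problems above.

### 1.1 Our Contributions

**Deterministic Sketches.** If the sketch may contain vectors other than input rows, a factor of $1/\varepsilon$ can be saved, and no randomness is needed.

**Theorem 1.1 (Deterministic Sliding Window Algorithms).** *There are deterministic polynomial time algorithms for:*

1. *spectral approximation, storing $O(\frac d\varepsilon\log W\log\kappa)$ rows (see Theorem 2.5);*
2. *rank $k$ approximation, storing $O(\frac k\varepsilon\log W\log(d\kappa))$ rows (see Theorem 2.9).*

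**Row Sampling.** Input rows keep their sparsity and their meaning, so row sampling is often preferred. Here we remove the factor $\log n$ from the leading term. The bounds include all auxiliary memory.

**Theorem 1.2 (Row Sampling Sliding Window Algorithms).** *There are polynomial time row sampling algorithms that, with high probability, output:*

1. *a spectral approximation, storing $O\big((\frac d{\varepsilon^2}+\frac d\varepsilon\log n)\log\kappa\big)$ rows (see Theorem 3.4);*
2. *a projection-cost preservation, storing $O\big((\frac{k+\log n}{\varepsilon^2}+\frac k\varepsilon\log n)\log(d\kappa)\big)$ rows (see Theorem 3.5).*

**Lower Bounds.** Under the parameter conditions stated in Section 4, we prove the following.

**Theorem 1.3 (Lower Bounds).** *Spectral approximation in the sliding window model requires $\Omega(\frac{d^2}\varepsilon\log\kappa)$ bits. For $d\ge\varepsilon^{-2}$, a row sampling algorithm must retain $\Omega(\frac d{\varepsilon^2}\log\kappa)$ rows. (See Theorems 4.1 and 4.2.)*

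| Problem | [BDM+20] | This paper | Lower bound |
|---|---|---|---|
| Spectral, deterministic | $\frac d{\varepsilon^2}\log^4n\log\kappa$ | $\frac d\varepsilon\log W\log\kappa$ | $\frac{d^2}\varepsilon\log\kappa$ bits |
| Spectral, row sampling | $\frac d{\varepsilon^2}\log n\log\kappa$ | $(\frac d{\varepsilon^2}+\frac d\varepsilon\log n)\log\kappa$ | $\frac d{\varepsilon^2}\log\kappa$ |
| Rank $k$, deterministic | $\frac k{\varepsilon^2}\log^4n\log^2\kappa$ | $\frac k\varepsilon\log W\log(d\kappa)$ | |
| Projection-cost preservation | $\frac k{\varepsilon^2}\log n\log^2\kappa$ | $(\frac{k+\log n}{\varepsilon^2}+\frac k\varepsilon\log n)\log(d\kappa)$ | $\frac k{\varepsilon^2}\log\kappa$ |

*Figure 1: Rows stored, up to constant factors. Unlike those of [BDM+20], our deterministic sketches do not consist of input rows. The last two lines are directly comparable when $\kappa\ge d^{\Omega(1)}$.*

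### 1.2 Overview of Our Techniques

**A Digest of Matrices.** Merge-and-reduce approximates data that has already been approximated, so its errors compound. Our spectral sketch keeps the matrices exact and instead loses track of when they arrived. Each dyadic time interval holds a positive semidefinite matrix, and pieces move from an interval to its parent when they are small compared with newer data. Only the $\log W$ intervals that cross the start of the window cause error. A direction that cannot move up forces a log-determinant to grow, which bounds the total rank.

The tree is that of the q-digest for quantiles [SBAS04, CKMS06]. The log-determinant charging comes from online row sampling [CMP20]. For low-rank approximation we add the shrinking step of Frequent Directions [GLPW16].

**Calibrating a Sample.** Independent sampling with inverse-probability weights loses a logarithmic factor. However, the digest already knows $G$ approximately. We can therefore use the sample only as a support, and choose its weights at query time to match the digest. Survey statisticians call this calibration [DS92].

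We prove that good weights exist once rows are sampled at $O(\varepsilon^{-2}+\varepsilon^{-1}\log n)$ times their leverage scores. By duality, this reduces to showing that a Gaussian vector is close in $\ell_\infty$ to the coefficients of a matrix series of small norm. Reis and Rothvoss [RR20] proved a statement of this kind for the $\ell_2$ distance.

Our proof uses the determinant-weighted Gaussian measure and matrix-weighted Poincaré inequality from the solution of the Matrix Spencer problem by Akbas and Sra [AS26]; see also [BK26, SZ26, CE19]. Those tools are not ours. We add the $\ell_\infty$ comparison and its application to sampling.

### 1.3 Organization and Open Questions

Section 2 gives the deterministic sketches, Section 3 the row sampling algorithms, and Section 4 the lower bounds. Appendix A proves the Gaussian comparison.

The natural conjecture is that row sampling needs exactly $\Theta(d\varepsilon^{-2}\log\kappa)$ rows for every $\varepsilon\ge d^{-1/2}$. We prove this only for $\varepsilon\le1/\log n$. For larger $\varepsilon$ a factor $\varepsilon\log n$ remains, and for constant $\varepsilon$ our spectral bound equals that of [BDM+20]. For general sketches, the gap is the factor $\log W$ together with the difference between words and bits. Our algorithms also do not attain the input sparsity running time of [BDM+20].

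### 1.4 Preliminaries

The stream is $a_1,\dots,a_n\in\mathbb R^d$, written as columns. We assume $2\le W\le n$ and $0<\varepsilon\le\frac12$. At time $t$, an index $s$ is *active* if $\max(1,t-W+1)\le s\le t$. We write $G_s=\sum_{i=s}^ta_ia_i^\top$, which is zero for $s>t$.

Let $\Lambda$ and $\mu$ be the largest and smallest nonzero eigenvalues among the Gram matrices of all runs of at most $W$ consecutive rows. The stream has condition number $\kappa\ge2$ if $\Lambda/\mu\le\kappa^2$. The bounds of [BDM+20] must also be read with these extremes taken over all runs together, since for $d=1$ each single run has ratio $1$. Our algorithms do not know $\kappa$.

We use real arithmetic with exact eigendecompositions, and a *row* of space means $O(d)$ words. All computations can be done in the span of the stored vectors, so working memory is within a constant factor of the stored size. High probability means $1-1/\mathrm{poly}(n)$ for a stream fixed in advance.

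We write $\|X\|$ for the operator norm, $\|X\|_*$ for the nuclear norm, and $X^\dagger$ for the pseudoinverse. For symmetric $X$, let $\nu(X)$ be the number of positive eigenvalues. This count is monotone and subadditive. For $X\succeq0$ with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$, define
$$\operatorname{tail}(X)=\sum_{j>k}\sigma_j=\min_P\operatorname{tr}((I-P)X),\qquad\lambda(X)=\operatorname{tail}(X)/k,$$
where $P$ ranges over rank $k$ orthogonal projections. For $X,Y\succeq0$,
$$\operatorname{tail}(X)+\operatorname{tail}(Y)\le\operatorname{tail}(X+Y)\le\operatorname{tail}(X)+\operatorname{tr}Y,\qquad\sigma_{2k}(X)\le\lambda(X).$$

## 2 A Digest Framework for Deterministic Sliding Window Algorithms

Let $h=\lceil\log_2W\rceil$. A *node* is a dyadic interval of time steps of length at most $2^h$. Leaves have length $1$ and roots have length $2^h$. We consider only nodes that meet the window, so there are at most two roots.

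Let $e(v)$ be the last time step of $v$. Write $u<v$ if $u$ is a proper ancestor of $v$ or lies entirely after $v$ in time. This is a total order in which every subtree is contiguous and begins with its top node.

Each node holds a matrix $\Delta_v\succeq0$, stored as $\operatorname{rank}\Delta_v$ rows. Empty nodes are not stored. A subscript that is a set of nodes denotes a sum, as in $\Delta_U=\sum_{w\in U}\Delta_w$. Define
$$N_v=\sum_{w<v}\Delta_w,\qquad N_v^+=N_v+\Delta_v,\qquad H_s=\sum_{w\subseteq[s,\infty)}\Delta_w.$$
The estimate of $G_s$ is $H_s$.

A *cut* is a pair $(U,s)$ of one of two kinds:

- $s$ is active and $U=\{w:e(w)\ge s\}$;
- $U=\{w:w<v\}$ and $s=e(v)+1$ for some node $v$.

In both cases $U$ is an initial segment of the order that contains every node meeting $[s,\infty)$. Let $\partial U$ be the set of nodes of $U$ not contained in $[s,\infty)$. It has at most $h$ elements, and none is a leaf. Every initial segment of the form $\{w\le v\}$ also belongs to a cut.

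We need two facts from linear algebra.

**Lemma 2.1 (Splitting).** *For $X,S\succeq0$, one can compute $Y=\mathrm{Split}(X,S)\succeq0$ such that $Y\preceq X$, $Y\preceq S$, $\operatorname{rank}(X-Y)=\nu(X-S)$, and $\operatorname{rank}Y=\operatorname{rank}X-\nu(X-S)$.*

*Proof.* Two positive semidefinite matrices can be diagonalized by a common congruence, which preserves rank, $\nu$ and $\preceq$. In that basis, keep the diagonal entries with $X_{jj}\le S_{jj}$ and set the others to zero. ∎

Let $\Phi(N)=\log\det(I+N/\mu)+\operatorname{rank}N$.

**Lemma 2.2 (Counting Large Directions).** *Let $X\succeq0$ and $0<\theta\le1$.*

1. *If $M\succ0$, then $\nu(X-\theta M)\le\frac2\theta\log\frac{\det(M+X)}{\det M}$.*
2. *If $N\succeq0$ has no eigenvalue in $(0,\mu)$, then $\nu(X-\theta N)\le\frac4\theta(\Phi(N+X)-\Phi(N))$.*

*Proof.* Each eigenvalue of $M^{-1/2}XM^{-1/2}$ above $\theta$ contributes at least $\log(1+\theta)\ge\theta/2$ to the logarithm. This proves the first part.

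For the second, the positive eigenspace of $X-\theta N$ lies in the range of $N+X$. Intersecting it with the range of $N$ loses at most $\operatorname{rank}(N+X)-\operatorname{rank}N$ dimensions. On the intersection, $X-\frac\theta2(N+\mu I)$ is positive definite, so the first part applies. ∎

### 2.1 Spectral Approximation

> **Algorithm 1: Digest for spectral approximation.** Set $\theta=\varepsilon/h$. When $a_t$ arrives:
>
> 1. Put $a_ta_t^\top$ in the leaf $\{t\}$, and delete the nodes that have left the window.
> 2. While some node $u$ with parent $v$ has $\operatorname{rank}\Delta_u>\nu(\Delta_u+\Delta_v-\theta N_v)$, move $\mathrm{Split}(\Delta_u,\theta N_v-\Delta_v)$ from $\Delta_u$ to $\Delta_v$.

**Lemma 2.3 (Accuracy).** *Algorithm 1 maintains $\Delta_v\preceq\theta N_v$ for every non-leaf $v$. For every cut $(U,s)$,*
$$(1-\varepsilon)\Delta_U\preceq H_s\preceq G_s\preceq\Delta_U.$$

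*Proof.* Matrices move only to earlier nodes in the order, and deleted nodes come after all surviving ones. Hence no $N_v$ ever decreases. A move into $v$ leaves $N_v$ unchanged and preserves $\Delta_v\preceq\theta N_v$ by Lemma 2.1. This proves the first claim, and shows that Split is always applied to positive semidefinite matrices.

Next, for every $s>t-W$,
$$\sum_{w\subseteq[s,\infty)}\Delta_w\preceq G_s\preceq\sum_{e(w)\ge s}\Delta_w.\tag{1}$$
Indeed, an arrival adds the same matrix to all three terms, and deletions change none of them. A move can only decrease the left side and increase the right side.

Finally, $\Delta_U-H_s=\sum_{v\in\partial U}\Delta_v\preceq\theta\sum_{v\in\partial U}N_v\preceq\varepsilon\Delta_U$. ∎

**Lemma 2.4 (Size).** *When the loop ends, $\sum_u\operatorname{rank}\Delta_u=O(\theta^{-1}d\log\kappa)$.*

*Proof.* By Lemma 2.3, $G_s\preceq\Delta_U\preceq2G_s$ for every cut. So no $N_v$ has an eigenvalue in $(0,\mu)$. Also, the increments $g_w=\Phi(N_w^+)-\Phi(N_w)\ge0$ telescope to $O(d\log\kappa)$.

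Let $u$ have parent $v$. We have
$$\Delta_u+\Delta_v-\theta N_v=\left(\Delta_u-\tfrac\theta4N_u\right)+\left(\Delta_v-\tfrac\theta2N_v\right)+\tfrac\theta4\big((N_u-N_v)-N_v\big).\tag{2}$$
The stopping condition and Lemma 2.2 give
$$\operatorname{rank}\Delta_u\le\frac{16}\theta g_u+\frac8\theta g_v+4\sum_{v\le w<u}g_w.$$
Every $w$ in the last sum lies in the subtree of $v$. A node lies in the subtrees of at most $h$ non-leaves, each of which has at most two children. Summing over $u$ therefore gives at most $(32/\theta+8h)\sum_wg_w$. The roots add at most $2d$. ∎

**Theorem 2.5 (Deterministic Spectral Approximation).** *Algorithm 1 runs in polynomial time and stores $O(\frac d\varepsilon\log W\log\kappa)$ rows. At all times and for every active $s$, it satisfies $(1-\varepsilon)G_s\preceq H_s\preceq G_s$.*

*Proof.* A move lowers $\operatorname{rank}\Delta_u$ by some $q\ge1$ and raises the rank of the parent by at most $q$. Thus the total rank never grows during the loop, and $\sum_u\operatorname{depth}(u)\operatorname{rank}\Delta_u$ drops with each move. There are at most $nh$ moves in all. The rest follows from Lemmas 2.3 and 2.4. ∎

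### 2.2 Low-Rank Approximation

We now keep the rank of every node below $\ell=\lceil4k/\varepsilon\rceil$. Each node also holds a number $\delta_v\ge0$, initially zero, that records how much has been discarded. For a set $U$ of nodes, let
$$\lambda_U=\big(\operatorname{tail}(\Delta_U)+3\ell\delta_U\big)/k.$$
Write $\lambda_v$ and $\lambda_v^+$ for its values on $\{w<v\}$ and $\{w\le v\}$, and let $M_v=N_v+\lambda_vI$. The *size* of $v$ is $\operatorname{rank}\Delta_v+\mathbf 1[\delta_v>0]\le\ell$.

> **Algorithm 2: Digest for low-rank approximation.** Set $\theta=\varepsilon/(500h)$. When $a_t$ arrives, perform step 1 of Algorithm 1. A node $u$ with parent $v$ is *movable* if $\delta_u+\delta_v\le\theta\lambda_v$ and its size exceeds $\nu(\Delta_u+\Delta_v-\theta M_v)$, or if $\delta_u+\delta_v\le\theta\lambda_v$ and $\delta_u>0$. While there is a movable $u$:
>
> 1. Move $\mathrm{Split}(\Delta_u,\theta M_v-\Delta_v)$ from $\Delta_u$ to $\Delta_v$, and move all of $\delta_u$ to $\delta_v$.
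> 2. Let $\delta=\sigma_\ell(\Delta_v)$, or $0$ if $\ell>d$. Replace each eigenvalue $x$ of $\Delta_v$ by $\max(x-\delta,0)$, and add $\delta$ to $\delta_v$.

Step 2 acts on a matrix of rank below $2\ell$. It therefore discards a matrix $D$ with $0\preceq D\preceq\delta I$ and $\ell\delta\le\operatorname{tr}D\le2\ell\delta$. For the analysis, let the discarded matrices travel with the counters. Then $v$ has a matrix $D_v\succeq0$ with
$$D_v\preceq\delta_vI,\qquad\ell\delta_v\le\operatorname{tr}D_v\le2\ell\delta_v.$$
Put $F_v=\Delta_v+D_v$. Then (1) holds with $F$ in place of $\Delta$, by the same proof. Since $\operatorname{tail}(D_U)\ge(\ell-k)\delta_U\ge\ell\delta_U/2$, every set $U$ satisfies
$$\lambda(F_U)\le\lambda_U\le6\lambda(F_U),\qquad\delta_U\le2\operatorname{tail}(F_U)/\ell.\tag{3}$$

**Lemma 2.6 (Invariants).** *Every non-leaf $v$ satisfies $\Delta_v\preceq\theta M_v$ and $\delta_v\le3\theta\lambda_v$.*

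*Proof.* Neither $\lambda_v$ nor $M_v$ ever decreases. This is clear for arrivals, deletions and step 1. Step 2 at a node before $v$ lowers $N_v$ by at most $\delta I$, and raises $k\lambda_v$ by at least $3\ell\delta-2\ell\delta\ge k\delta$.

After step 1 moves mass into $v$, we have $\Delta_v\preceq\theta M_v$ and $\delta_v\le\theta\lambda_v$. Step 2 then adds $\delta\le\theta(\sigma_\ell(N_v)+\lambda_v)\le2\theta\lambda_v$ to $\delta_v$. ∎

**Lemma 2.7 (Accuracy).** *Let $(U,s)$ be a cut and $\lambda=\lambda(G_s)$. Then*
$$H_s\preceq G_s\preceq F_U\preceq H_s+\varepsilon(G_s+\lambda I),\qquad\lambda\le\lambda_U\le12\lambda.$$

*Proof.* Let $T=F_{\partial U}$. By (1), $F_U-T\preceq G_s\preceq F_U$. Let $P$ be an optimal rank $k$ projection for $G_s$, and put $Q=I-P$ and $c=\operatorname{tr}(QF_U)\ge\operatorname{tail}(F_U)$.

For $v\in\partial U$ we have $N_v\preceq F_U$ and $\lambda_v\le\lambda_U\le6c/k$. Taking the trace of $Q\Delta_vQ\preceq\theta QM_vQ$ over the range of $Q\Delta_vQ$, which has dimension below $\ell$, gives $\operatorname{tr}(Q\Delta_v)\le\theta(c+\ell\lambda_v)$. Also $\operatorname{tr}D_v\le6\ell\theta\lambda_v$. Hence
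$$\operatorname{tr}(QT)\le\theta h(1+42\ell/k)\,c\le c/2.$$
Since $c\le\operatorname{tail}(G_s)+\operatorname{tr}(QT)$, we get $c\le2k\lambda$. With (3), this proves the bounds on $\lambda_U$.

Lemma 2.6 now gives $T\preceq\theta h(F_U+48\lambda I)\preceq\theta h(G_s+T+48\lambda I)$. Therefore $T\preceq\frac\varepsilon2(G_s+\lambda I)$.

The remaining part of $F_U-H_s$ is $D_{U\setminus\partial U}$. By (3) and $F_{U\setminus\partial U}\preceq G_s$, it is at most $(2k\lambda/\ell)I\preceq\frac\varepsilon2\lambda I$. ∎

To bound the size, we use a potential in which the regularization may grow:
$$\Psi(N,\lambda)=\log\det(I+N/\lambda)+3k\log\lambda.$$
This saves the second factor of $\log\kappa$ in [BDM+20].

**Lemma 2.8 (Ridge Potential).** *If $0\preceq N\preceq N'$ and $0<\lambda\le\lambda'$ with $\lambda\ge\lambda(N)$, then*
$$\Psi(N',\lambda')-\Psi(N,\lambda)\ge k\log\frac{\lambda'}\lambda+\log\frac{\det(N'+\lambda'I)}{\det(N+\lambda'I)}.$$
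*Over pairs with $\lambda\ge\max(\lambda(N),\mu/k)$ and $\lambda,\|N\|=O(d\Lambda)$, the values of $\Psi$ differ by $O(k\log(d\kappa))$.*

*Proof.* For $y\ge\lambda$,
$$y\,\partial_y\log\det(I+N/y)=-\sum_j\frac{\sigma_j(N)}{\sigma_j(N)+y}\ge-2k.$$
To obtain the inequality, first raise $\lambda$ to $\lambda'$ and then raise $N$ to $N'$. The last claim follows from $0\le\log\det(I+N/\lambda)\le k\log(1+\|N\|/\lambda)+k$. ∎

**Theorem 2.9 (Deterministic Low-Rank Approximation).** *Algorithm 2 runs in polynomial time and stores $O(\frac k\varepsilon\log W\log(d\kappa))$ rows. For every active $s$, it provides $H_s$ and a number $\hat\lambda_s$ with*
$$0\preceq G_s-H_s\preceq\varepsilon(G_s+\lambda(G_s)I),\qquad\lambda(G_s)\le\hat\lambda_s\le12\lambda(G_s).$$
*The projection $P$ onto the top $k$ eigenvectors of $H_s$ satisfies $\operatorname{tr}((I-P)G_s)\le\frac{1+\varepsilon}{1-\varepsilon}\operatorname{tail}(G_s)$.*

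*Proof.* The displayed bounds are Lemma 2.7, with $\hat\lambda_s=\lambda_U$. Termination follows as in Theorem 2.5 with size in place of rank, since step 2 does not increase size.

For the projection, let $P^*$ be optimal for $G_s$, and let $\Pi$ project onto the sum of the ranges of $P$ and $P^*$. Then $\Pi-P$ is a projection of rank at most $k$, and $\Pi-P\preceq I-P$. Since $\operatorname{tr}((P^*-P)H_s)\le0$,
$$\operatorname{tr}((P^*-P)G_s)\le\operatorname{tr}((\Pi-P)(G_s-H_s))\le\varepsilon\big(\operatorname{tr}((I-P)G_s)+\operatorname{tail}(G_s)\big).$$
Rearranging gives the claim.

It remains to bound the total size when the loop ends. The roots contribute at most $2\ell$. Let $u$ have parent $v$.

*Case 1: $\lambda_u^+=0$.* These nodes form part of an initial segment on which all counters vanish and the total matrix has rank at most $k$. On this segment, Lemma 2.7 gives $G_s\preceq\Delta_U\preceq2G_s$ for every cut. The proof of Lemma 2.4 applies and bounds their total size by $O(\theta^{-1}k\log\kappa)$.

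*Case 2: $\lambda_v=0<\lambda_u^+$.* The subtree of $v$ contains the first node $w$ with $\lambda_w^+>0$. There are at most $2h$ such $u$, of total size at most $2h\ell$.

*Case 3: $\lambda_v>0$.* For $\lambda_w>0$, put $g_w=\Psi(N_w^+,\lambda_w^+)-\Psi(N_w,\lambda_w)\ge0$. By Lemma 2.7, every positive $\lambda_w$ is at least $\mu/k$. So Lemmas 2.7 and 2.8 give $\sum_wg_w=O(k\log(d\kappa))$. Let $\Gamma_u=\sum_{v\le w\le u}g_w$. As in Lemma 2.4, $\sum_u\Gamma_u\le2h\sum_wg_w$. There are three possibilities.

- Suppose $\lambda_u^+>2\lambda_v$. Then $\Gamma_u\ge k\log2$, so $\ell\le8\Gamma_u/\varepsilon$.
- Suppose $\lambda_u^+\le2\lambda_v$ and $\delta_u+\delta_v>\theta\lambda_v$. For $w\in\{u,v\}$ we have $g_w\ge k(\lambda_w^+-\lambda_w)/\lambda_w^+\ge3\ell\delta_w/(2\lambda_v)$. Hence $\ell\le(g_u+g_v)/\theta$.
- Otherwise, since $u$ is not movable, its size is at most $\nu\big(\Delta_u+\Delta_v-\frac\theta2(N_v+\lambda_u^+I)\big)$. Apply (2) with $\theta/2$ in place of $\theta$, adding $\lambda_u^+I$ to both $N_u$ and $N_v$. Lemmas 2.2 and 2.8 bound the size by $16g_u/\theta+8g_v/\theta+2\Gamma_u$.

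Summing over $u$ gives $O((1/\theta+h/\varepsilon)k\log(d\kappa))$, as required. ∎

## 3 Row Sampling with Calibrated Weights

### 3.1 Reweighting an Independent Sample

We first show that a small sample supports a good approximation. The analytic input is the following lemma, proved in Appendix A.

**Lemma 3.1 (Gaussian Comparison).** *Let $A_1,\dots,A_m\succeq0$ satisfy $\operatorname{tr}A_i\le\tau$ and $\|\sum_iA_i^2\|\le\sigma^2$. Suppose that $F:\mathbb R^m\to\mathbb R$ is $K$-Lipschitz for the $\ell_\infty$ norm and that $F(x)\le\|\sum_ix_iA_i\|$ for all $x$. For a standard Gaussian vector $g$ and every positive $\eta\ge3\sigma$,*
$$\mathbb EF(g)\le\eta+\frac{56K\tau\log(3m)}\eta.$$

We also use three standard results.

- *Symmetrization and contraction* [LT91]. Let $\xi_i$ be independent Bernoulli variables with means $p_i$, and let $\zeta_i$ be independent uniform signs. For a bounded set of vectors $f$ and a $1$-Lipschitz $\varphi$ with $\varphi(0)=0$, both quantities $\mathbb E\sup_f\pm\sum_i(\xi_i-p_i)\varphi(f_i)$ are at most $2\,\mathbb E\sup_f\sum_i\zeta_i\xi_if_i$.
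- *Matrix Chernoff* [Tro15, Theorem 5.1.1]. For independent $r\times r$ matrices $0\preceq X_i\preceq bI$, we have $\mathbb E\|\sum X_i\|\le(e-1)\|\sum\mathbb EX_i\|+b\log r$.
- *Concentration of suprema* [KR05, Theorem 1.1]. Let $Z=\sup_f\sum_if_i(\xi_i)$ over a separable class, where the summands are independent, centered and bounded by $b$, and each sum has variance at most $V$. Then $\Pr[Z\ge\mathbb EZ+x]\le\exp\big(-x^2/(2V+4b\,\mathbb EZ+3bx)\big)$.

**Theorem 3.2 (Calibration).** *Let $B_1,\dots,B_m\succeq0$ be $r\times r$ matrices with $B=\sum_iB_i\preceq I$. Let $0<\varepsilon,\delta\le\frac12$ and*
$$\rho\ge C\left(\varepsilon^{-2}+\varepsilon^{-1}\log(mr/\delta)\right)$$
*for a large absolute constant $C$. Put each $i$ into $S$ independently with probability $p_i\ge\min(1,\rho\operatorname{tr}B_i)$. With probability at least $1-\delta$, there are weights $w_i\in[0,2/p_i]$ such that $\|\sum_{i\in S}w_iB_i-B\|\le\varepsilon$.*

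*Proof.* Give weight $1$ to the indices with $p_i=1$ and remove them, together with those having $B_i=0$. Let $\xi_i$ indicate $i\in S$, and let $A_i=B_i/p_i$, so that $\operatorname{tr}A_i\le1/\rho$. For symmetric $Q$, write $f_i=\operatorname{tr}(QA_i)$ and $f_i^+=\max(f_i,0)$. Define
$$\mathcal Q=\Big\{Q:\|Q\|_*\le1,\ \sum_ip_i|f_i|\le2\varepsilon\Big\},\qquad Z=\sup_{Q\in\mathcal Q}\sum_i(p_i-\xi_i)f_i^+.$$

*Failure implies $Z>\varepsilon/2$.* If no suitable weights exist, convex separation gives $Q$ with $\|Q\|_*\le1$ and
$$\sum_ip_if_i>\varepsilon+2\sum_i\xi_if_i^+.$$
Let $y=\sum_ip_if_i^+$. Then $y>\varepsilon$, $\sum_ip_i|f_i|\le2y$, and $\sum_i\xi_if_i^+<y/2$. So $(\varepsilon/y)Q$ lies in $\mathcal Q$ and shows that $Z>\varepsilon/2$.

*The mean of $Z$.* Let
$$\mathcal R=\mathbb E\sup_{\mathcal Q}\sum_i\zeta_i\xi_if_i,\qquad K=\sup_{\mathcal Q}\sum_i\xi_i|f_i|.$$
Symmetrization and contraction give $\mathbb EZ\le2\mathcal R$ and $\mathbb EK\le2\varepsilon+2\mathcal R$.

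Fix $\xi$, and let $F(x)=\sup_{\mathcal Q}\sum_ix_i\xi_if_i$. This function is $K$-Lipschitz for $\ell_\infty$ and is at most $\|\sum_ix_i\xi_iA_i\|$. Apply Lemma 3.1 to the matrices $\xi_iA_i$ with
$$\tau=1/\rho,\qquad\sigma^2=\Big\|\sum_i\xi_iA_i\Big\|\big/\rho,\qquad\eta=3\sigma+\varepsilon/100.$$
For large $C$, it gives $\mathbb E_gF(g)\le3\sigma+\varepsilon/100+K/200$.

The matrix Chernoff bound gives $\mathbb E\sigma^2\le2/\rho$, so $3\,\mathbb E\sigma\le\varepsilon/100$. By Jensen's inequality, a Rademacher supremum has mean at most $\sqrt{\pi/2}$ times that of the Gaussian supremum. Thus
$$\mathcal R\le\sqrt{\pi/2}\left(\frac\varepsilon{50}+\frac{2\varepsilon+2\mathcal R}{200}\right).$$
It follows that $\mathcal R\le\varepsilon/20$ and $\mathbb EZ\le\varepsilon/10$.

*Concentration.* For $Q\in\mathcal Q$, each summand of $Z$ is bounded by $1/\rho$, and the total variance is at most $\sum_ip_if_i^2\le2\varepsilon/\rho$. Taking $x=0.4\varepsilon$ gives $\Pr[Z>\varepsilon/2]\le e^{-\varepsilon\rho/35}\le\delta$. ∎

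### 3.2 $\ell_2$-Subspace Embedding

We sample by the reverse online scores of [BDM+20], but estimate them from the digest. The digest is deterministic, so the sampling decisions are independent.

> **Algorithm 3: Sampling guided by a digest, at rate $\rho$.**
>
> 1. Run Algorithm 1 with $\widehat M_i=H_i$, or Algorithm 2 with $\widehat M_i=H_i+\hat\lambda_iI$.
> 2. When $a_i$ arrives, store it with $p_i=1$ and an independent uniform number $u_i\in[0,1]$.
> 3. After every update, set $p_i\leftarrow\min(p_i,\rho\,a_i^\top\widehat M_i^\dagger a_i)$ for each stored row. Discard the row if $u_i>p_i$ or if it has expired.

Let $\tau_i=a_i^\top(G_i+\lambda(G_i)I)^\dagger a_i$. When Algorithm 1 is used, take $k=d$, so that $\lambda(G_i)=0$.

**Lemma 3.3 (Bounds on Sampling Probabilities).** *At any time, the active rows are stored independently, with probabilities satisfying $\min(1,\rho\tau_i/12)\le p_i\le2\rho\tau_i$. Moreover, $\sum_i\tau_i$ is $O(d\log\kappa)$ for Algorithm 1 and $O(k\log(d\kappa))$ for Algorithm 2.*

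*Proof.* Theorems 2.5 and 2.9 give
$$\tfrac12(G_i+\lambda(G_i)I)\preceq\widehat M_i\preceq12(G_i+\lambda(G_i)I).$$
The score $\tau_i$ never increases with time. The running minimum $p_i$ is a function of the stream alone, and row $i$ is stored exactly when $u_i\le p_i$. This proves the first claim.

For $y>0$, the matrix determinant lemma gives
$$a_i^\top(G_i+yI)^{-1}a_i\le\log\frac{\det(G_i+yI)}{\det(G_{i+1}+yI)}.$$
If $\lambda(G_i)=0$, then $\tau_i$ is at most twice the left side at $y=\mu$. These terms telescope to $O(k\log\kappa)$, since the matrices have rank at most $k$.

If $\lambda(G_{i+1})>0$, take $y=\lambda(G_i)$. Lemma 2.8 bounds $\tau_i$ by $\Psi(G_i,\lambda(G_i))-\Psi(G_{i+1},\lambda(G_{i+1}))$, and these terms telescope to $O(k\log(d\kappa))$. At most one index is in neither case, and its score is at most $1$. ∎

**Theorem 3.4 (Spectral Approximation by Row Sampling).** *There is a polynomial time row sampling algorithm that, with high probability, outputs a spectral approximation of the window at all times and stores $O\big((\frac d{\varepsilon^2}+\frac d\varepsilon\log n)\log\kappa\big)$ rows.*

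*Proof.* Run Algorithm 3 with Algorithm 1 and $\rho=C(\varepsilon^{-2}+\varepsilon^{-1}\log n)$. The space bound follows from Theorem 2.5, Lemma 3.3 and a Chernoff bound.

At a query, let $H$ be the digest's estimate of $G$, and work in their common range, which has dimension at most $n$. The matrices $B_i=G^{-1/2}a_ia_i^\top G^{-1/2}$ sum to $I$ and have trace at most $\tau_i$. By Theorem 3.2, with high probability some weights $w_i\in[0,2/p_i]$ on the stored rows give
$$(1-\varepsilon)G\preceq\widetilde G\preceq(1+\varepsilon)G,\qquad\text{where }\widetilde G=\sum_iw_ia_ia_i^\top.$$
These weights satisfy $\|H^{-1/2}\widetilde GH^{-1/2}-I\|\le4\varepsilon$.

The algorithm can evaluate this last norm. It is convex in the variables $p_iw_i\in[0,2]$ and $O(1)$-Lipschitz in each of them. Projected subgradient descent therefore finds weights of value at most $5\varepsilon$ in polynomial time and linear space. For these weights, the rows $\sqrt{w_i}\,a_i$ form a $(1\pm6\varepsilon)$ spectral approximation. Rescale $\varepsilon$ and take a union bound over times. ∎

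### 3.3 Projection-Cost Preservation

As in [CMM17], we combine a regularized spectral guarantee with preservation of one residual trace.

**Theorem 3.5 (Projection-Cost Preservation by Row Sampling).** *There is a polynomial time row sampling algorithm that, with high probability, outputs a rank $k$ projection-cost preservation of the window at all times and stores $O\big((\frac{k+\log n}{\varepsilon^2}+\frac k\varepsilon\log n)\log(d\kappa)\big)$ rows.*

*Proof.* Run Algorithm 3 with Algorithm 2 and
$$\rho=C\big(\varepsilon^{-2}(1+\tfrac{\log n}k)+\varepsilon^{-1}\log n\big).$$
The space bound follows as before. At a query, let $H$ and $\hat\lambda$ be the digest's estimates of $G$ and $\lambda=\lambda(G)$. If $\hat\lambda=0$, then $H$ is a spectral approximation, and we proceed as in Theorem 3.4.

Otherwise, let $M=H+\hat\lambda I$, and let $P_0$ project onto the top $\min(2k,d)$ eigenvectors of $H$. Put $c_i=a_i^\top(I-P_0)a_i$ and $z=\sum_ic_i$. Theorem 2.9 gives $z\le3k\lambda$. Since $\sigma_{2k}(H)\le\hat\lambda$, we also have $c_i\le2\hat\lambda\,a_i^\top M^{-1}a_i\le4\hat\lambda\tau_i$.

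Let $\hat z=\sum c_i/p_i$, summed over the stored rows. Every term with $p_i<1$ is at most $48\hat\lambda/\rho$. By Bernstein's inequality, $|\hat z-z|\le\varepsilon k\hat\lambda$ except with probability $2e^{-\Omega(\varepsilon^2k\rho)}$.

Now apply Theorem 3.2 to the block diagonal matrices
$$B_i=\tfrac13\operatorname{diag}\big(M^{-1/2}a_ia_i^\top M^{-1/2},\ c_i/(k\hat\lambda)\big).$$
Their sum is at most $I$, their traces are at most $2\tau_i$, and their ranges span at most $n+1$ dimensions. So, with high probability, there are weights for which
$$\|M^{-1/2}(\widetilde G-H)M^{-1/2}\|\le5\varepsilon,\qquad\Big|\sum_iw_ic_i-\hat z\Big|\le5\varepsilon k\hat\lambda.$$
The algorithm finds weights satisfying these constraints with $6\varepsilon$ in place of $5\varepsilon$. The error $E=\widetilde G-G$ then obeys
$$\pm E\preceq O(\varepsilon)(G+\lambda I),\qquad|\operatorname{tr}((I-P_0)E)|=O(\varepsilon k\lambda).$$

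Given a rank $k$ projection $P$, let $\Pi$ project onto the sum of the ranges of $P$ and $P_0$. Then
$$I-P=(I-P_0)-(\Pi-P_0)+(\Pi-P).$$
The last two terms are projections of rank at most $2k$, dominated by $I-P_0$ and $I-P$ respectively. Hence
$$|\operatorname{tr}((I-P)E)|=O(\varepsilon)\big(k\lambda+z+\operatorname{tr}((I-P)G)\big)=O(\varepsilon)\operatorname{tr}((I-P)G).$$
Rescaling $\varepsilon$ completes the proof. ∎

## 4 Lower Bounds

Both constructions use blocks of geometrically decreasing size, as in [DGIM02, CMP20], followed by zero rows that let the blocks expire one at a time. The streams have length at most $2W$. The algorithm may be randomized and need only succeed with probability $2/3$ at each time.

**Theorem 4.1 (Lower Bound for General Sketches).** *Let $\varepsilon\le1/200$, $\kappa\ge1/\varepsilon$, and $W\ge d\varepsilon^{-1}\log\kappa$. Spectral approximation on streams with condition number $\kappa$ requires $\Omega(d^2\varepsilon^{-1}\log\kappa)$ bits.*

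*Proof.* Let $q=d(d+1)/2$. By comparing volumes, there is a set of at least $8^q$ matrices $I\preceq X\preceq2I$ at pairwise operator norm distance at least $1/16$. Put $\gamma=200\varepsilon$, $J=\lfloor\gamma^{-1}\log\kappa\rfloor$, and $c_j=(1+\gamma)^j$.

Draw $X_1,\dots,X_J$ independently and uniformly from this set. Write $X_j=L_j^\top L_j$ with $L_j$ lower triangular. Stream the rows of $\sqrt{c_J}L_J,\dots,\sqrt{c_1}L_1$, followed by zeros.

We check the condition number. Ignoring the factors $\sqrt{c_j}\ge1$, any $d$ consecutive nonzero rows can be reordered into a block triangular matrix. Its diagonal blocks have inverses of norm at most $1$, and its other nonzero block has norm at most $\sqrt2$. So its singular values are at least $1/3$. The nonzero rows of any run either contain such a matrix or are contained in one. Hence $\mu\ge1/9$. Also $\Lambda\le4c_J/\gamma$ and $c_J\le\kappa$, so $\Lambda/\mu\le\kappa^2$.

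Let $\mathcal S$ be the memory state after the last nonzero row. At some later time, the window has Gram matrix $\sum_{i\le j}c_iX_i\preceq(4c_j/\gamma)I$. A correct output at that time has error at most $c_j/50$. Given $X_1,\dots,X_{j-1}$, this determines $X_j$.

Fano's inequality shows that $\mathcal S$ carries at least $\frac23\cdot3q-1\ge q$ bits about $X_j$, conditioned on $X_1,\dots,X_{j-1}$ and any public randomness. By the chain rule, $\mathcal S$ has at least $Jq$ bits. ∎

For row sampling we must also prevent rows of one block from being reweighted to stand in for another block. The Frobenius norm step below is in the spirit of [CKST19].

**Theorem 4.2 (Lower Bound for Row Sampling).** *Let $\varepsilon\le1/16$, $d\ge\varepsilon^{-2}$, $\kappa\ge\varepsilon^{-C}$, and $W\ge Cd\varepsilon^{-2}\log\kappa$ for a large constant $C$. On some stream with condition number $\kappa$, every row sampling algorithm for spectral approximation retains $\Omega(d\varepsilon^{-2}\log\kappa)$ rows in expectation at some time. The same holds for projection-cost preservation, with $k$ in place of $d$, whenever $\varepsilon^{-2}\le k<d$.*

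*Proof.* Let $D=\lfloor1/(256\varepsilon^2)\rfloor$ and $b=\lfloor d/(2D)\rfloor$. Identify $2Db$ coordinates with the vertices of $b$ disjoint copies of $K_{D,D}$, and ignore the other coordinates. The edge set $\mathcal E$ has size $bD^2=\Omega(d/\varepsilon^2)$.

Block $j$ contains the row $100^je_u+100^{2j}e_v$ for every edge with left endpoint $u$ and right endpoint $v$. These rows are followed by all $2Db$ coordinate vectors. Stream blocks $J,\dots,1$, and then zeros.

*Condition number.* A run containing edge rows of two blocks contains all the coordinate vectors, so its singular values are at least $1$. Any other run has the form $S_1TS_2$. Here $T$ is totally unimodular, and $S_1,S_2$ are diagonal with $S_1\succeq100^{-2J}I$ and $S_2\succeq I$.

The matrix $T$ splits into components with at most $2D$ columns. A maximal nonsingular submatrix of a component has an inverse with entries in $\{0,\pm1\}$. So the nonzero singular values of $T$ are at least $1/(2D)$. Since $\Lambda\le4D\cdot100^{4J}$, we get $\sqrt{\Lambda/\mu}\le4D^{3/2}100^{4J}$. We may thus take $J=\Theta(\log\kappa)$, and all the blocks fit in one window.

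*Every block is needed.* Consider the time when the nonzero part of the window is blocks $j,\dots,1$. Rescale the coordinates so that the edge rows of block $j$ become $e_u+e_v$. Then $G$ has diagonal entries at most $2D$, entries at least $1$ on edges, and norm at most $4D$. A correct output $\widetilde G$ therefore satisfies
$$\operatorname{tr}\widetilde G\le6|\mathcal E|,\qquad\|\widetilde G-G\|_F^2\le2Db(4\varepsilon D)^2\le|\mathcal E|/8.$$

An edge row of any other block now has the form $\alpha e_u+\beta e_v$ with $\alpha\beta\le(\alpha^2+\beta^2)/100$. Whatever their weights, such rows contribute at most $\operatorname{tr}\widetilde G/100$ in total to the edge entries. So at most $0.12|\mathcal E|$ edges receive $1/2$ or more from them.

Every other edge whose row from block $j$ is unused adds at least $1/2$ to $\|\widetilde G-G\|_F^2$. There are at most $|\mathcal E|/4$ such edges. Hence the output uses at least half of the edge rows of block $j$.

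These rows were all retained when the last nonzero row arrived. Summing over $j$, the expected number retained at that time is at least $J|\mathcal E|/3$.

Finally, on a stream supported on $k+1$ coordinates, a rank $k$ projection-cost preservation is a spectral approximation. This gives the last claim. ∎

## References

- [AS26] E. Akbas, S. Sra. A proof of the Matrix Spencer conjecture. arXiv:2608.28816.
- [BDM+20] V. Braverman, P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. P. Woodruff, S. Zhou. Near optimal linear algebra in the online and sliding window models. FOCS 2020.
- [BK26] N. Bansal, Y. Kook. A simpler proof of the Matrix Spencer theorem. arXiv:2609.16100.
- [BL76] H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. J. Funct. Anal., 1976.
- [CE19] D. Cordero-Erausquin. On matrix-valued log-concavity and related Prékopa and Brascamp–Lieb inequalities. Adv. Math., 2019.
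- [CKMS06] G. Cormode, F. Korn, S. Muthukrishnan, D. Srivastava. Space- and time-efficient deterministic algorithms for biased quantiles over data streams. PODS 2006.
- [CKST19] C. Carlson, A. Kolla, N. Srivastava, L. Trevisan. Optimal lower bounds for sketching graph cuts. SODA 2019.
- [CMM17] M. B. Cohen, C. Musco, C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. SODA 2017.
- [CMP20] M. B. Cohen, C. Musco, J. Pachocki. Online row sampling. Theory of Computing, 2020.
- [DGIM02] M. Datar, A. Gionis, P. Indyk, R. Motwani. Maintaining stream statistics over sliding windows. SIAM J. Comput., 2002.
- [DS92] J.-C. Deville, C.-E. Särndal. Calibration estimators in survey sampling. J. Amer. Statist. Assoc., 1992.
- [GKP+26] G. Goranci, R. Kyng, M. Probst Gutenberg, Y. Zhao, G. Zöcklein. An online sparsification algorithm from the book. arXiv:2607.23098.
- [GLPW16] M. Ghashami, E. Liberty, J. M. Phillips, D. P. Woodruff. Frequent Directions: simple and deterministic matrix sketching. SIAM J. Comput., 2016.
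- [KR05] T. Klein, E. Rio. Concentration around the mean for maxima of empirical processes. Ann. Probab., 2005.
- [LT91] M. Ledoux, M. Talagrand. Probability in Banach Spaces. Springer, 1991.
- [RR20] V. Reis, T. Rothvoss. Linear size sparsifier and the geometry of the operator norm ball. SODA 2020.
- [SBAS04] N. Shrivastava, C. Buragohain, D. Agrawal, S. Suri. Medians and beyond: new aggregation techniques for sensor networks. SenSys 2004.
- [SZ26] Z. Song, L. Zhang. Matrix Spencer: eight standard deviations suffice and an almost-linear time algorithm for dense input. arXiv:2609.15025.
- [Tro15] J. A. Tropp. An introduction to matrix concentration inequalities. Found. Trends Mach. Learn., 2015.
- [WWXZ26] L. Wang, D. P. Woodruff, S. Xie, S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650.
- [WY23] D. P. Woodruff, T. Yasuda. Online Lewis weight sampling. SODA 2023.
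- [YWL+24] H. Yin, D. Wen, J. Li, Z. Wei, X. Zhang, Z. Huang, F. Li. Optimal matrix sketching over sliding windows. PVLDB, 2024.

## A Extended Proofs

We prove Lemma 3.1. After scaling, assume $\eta=1$ and $\sigma\le1/3$. Let $\beta=4\log(3m)$, and define
$$\widehat A_i=\operatorname{diag}(A_i,-A_i),\qquad X=\sum_ix_i\widehat A_i,\qquad\Omega=\{x\in\mathbb R^m:\|X\|<1\}.$$
On $\Omega$, put
$$R=(I-X)^{-1},\qquad\psi=-\beta\log\det(I-X),\qquad V=\tfrac12|x|^2+\psi.$$
Let $\pi$ be the probability measure on $\Omega$ with density proportional to $e^{-V}$. It is even.

Write $C_j=R^{1/2}\widehat A_jR^{1/2}$. Then
$$\partial_jR=R\widehat A_jR,\qquad\partial_j\partial_lV=\mathbf 1[j=l]+\beta\operatorname{tr}(C_jC_l).$$
For $T>0$, the set $\Omega_T=\{V<T\}$ is bounded, smooth, convex and symmetric. Let $\mathbb E_T$ denote expectation under $\pi$ conditioned on $\Omega_T$.

### A.1 A Dimension-Free Resolvent Bound

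This subsection follows the method of [CE19, AS26, BK26]. We include proofs for the form that we need.

**Lemma A.1 (Matrix-Weighted Poincaré Inequality).** *For every smooth vector-valued function $\phi$,*
$$\min_c\mathbb E_T\big[(\phi-c)^\top R(\phi-c)\big]\le\sum_j\mathbb E_T\big[\partial_j\phi^\top R\,\partial_j\phi\big].$$

*Proof.* Let $\omega=e^{-V}R$ and $\langle y,y'\rangle=y^\top\omega y'$. Consider the operator
$$L\phi=\omega^{-1}\sum_j\partial_j(\omega\,\partial_j\phi)=\sum_j(\partial_j^2\phi+K_j\partial_j\phi),\qquad K_j=\widehat A_jR-(\partial_jV)I,$$
on $\Omega_T$ with Neumann boundary conditions. It is self-adjoint for the weight $\omega$, and its kernel consists of the constants. Its principal part is the Laplacian and its coefficients are smooth up to the boundary. By standard elliptic theory, it has discrete spectrum and smooth eigenfunctions. So it suffices to show that a nonconstant solution of $L\phi=-\gamma\phi$ has $\gamma\ge1$.

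Differentiate this equation in $x_l$, pair with $\partial_l\phi$, sum over $l$, and integrate by parts. With $\mathbf n$ the outer normal,
$$\gamma\int\sum_l\langle\partial_l\phi,\partial_l\phi\rangle=\int\sum_{j,l}\langle\partial_j\partial_l\phi,\partial_j\partial_l\phi\rangle-\int_{\partial\Omega_T}\sum_l\langle\partial_{\mathbf n}\partial_l\phi,\partial_l\phi\rangle-\int\sum_{j,l}\langle(\partial_lK_j)\partial_j\phi,\partial_l\phi\rangle.$$
The first term on the right is nonnegative.

On the boundary, every component satisfies $\nabla V\cdot\nabla\phi_a=0$. Differentiating along the tangent vector $\nabla\phi_b$ gives
$$\nabla^2\phi_a[\mathbf n,\nabla\phi_b]=-\nabla^2V[\nabla\phi_a,\nabla\phi_b]/|\nabla V|.$$
This is a negative semidefinite matrix in $(a,b)$. Since $\omega\succ0$, the second term, with its minus sign, is also nonnegative.

Put $y_j=R^{1/2}\partial_j\phi$. The integrand of the third term, with its minus sign, is $e^{-V}$ times
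$$\sum_j|y_j|^2+\beta\sum_{j,l}\operatorname{tr}(C_jC_l)\,y_j^\top y_l-\sum_{j,l}y_l^\top C_jC_ly_j.$$
Let $Y_{abc}=\sum_j(C_j)_{ab}(y_j)_c$. The last two sums are $\sum Y_{abc}^2$ and $\sum Y_{abc}Y_{acb}$. The second is at most the first by Cauchy–Schwarz, and $\beta\ge1$. The expression is therefore at least $\sum_j|y_j|^2$, which gives $\gamma\ge1$. ∎

**Lemma A.2 (Expected Resolvent).** $\|\mathbb E_\pi R\|\le2$.

*Proof.* Apply Lemma A.1 to $\phi=(I-X)z$ for a unit vector $z$. Since $\mathbb E_TX=0$, the left side is $1-z^\top(\mathbb E_TR)^{-1}z$. The right side is at most $\sigma^2\|\mathbb E_TR\|$. Let $T\to\infty$ and take $z$ to be a top eigenvector of $\mathbb E_\pi R$. Then $\varrho=\|\mathbb E_\pi R\|$ satisfies $1\le1/\varrho+\varrho/9$, so $\varrho\ne2$.

The same holds for the matrices $\alpha A_i$ for every $\alpha\in[0,1]$. On $\Omega$ we have $\det(I-X)\le1-\|X\|^2$. Hence $e^{-\psi}$ and $e^{-\psi}R$, extended by zero, are bounded and continuous, and $\varrho$ is continuous in $\alpha$. Since $\varrho=1$ at $\alpha=0$, we have $\varrho<2$ at $\alpha=1$. ∎

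### A.2 Proof of the Gaussian Comparison

We use the Brascamp–Lieb inequality [BL76]. For a density proportional to $e^{-U}$ on a convex domain with $\nabla^2U\succ0$, it states that $\operatorname{Var}f\le\mathbb E[\nabla f^\top(\nabla^2U)^{-1}\nabla f]$.

**Lemma A.3 (Gradient of the Barrier).** $\mathbb E_\pi\|\nabla\psi\|_\infty\le56\tau\log(3m)$.

*Proof.* Let $u_i=\operatorname{tr}(\operatorname{diag}(A_i,A_i)R)$. Then $|\partial_i\psi|\le\beta u_i$, and $\mathbb E_\pi u_i\le4\tau$ by Lemma A.2.

Fix $i$ with $A_i\ne0$ and write $u=u_i$. For $y\in\mathbb R^m$, let $C_y=\sum_jy_jC_j$. Differentiating $R$ gives
$$|\nabla\log u\cdot y|\le\|C_y\|_F,\qquad\nabla^2\log u\,[y,y]\le2\|C_y\|_F^2.$$
For $0\le q\le\beta/4$, the potential $V-q\log u$ therefore has Hessian at least $|y|^2+\frac\beta2\|C_y\|_F^2$ in direction $y$.

Let $\chi(q)=\log\mathbb E_\pi u^q$. Then $\chi''(q)$ is the variance of $\log u$ under the density proportional to $u^qe^{-V}$. By Brascamp–Lieb, $\chi''(q)\le2/\beta$. Also $\chi(0)=0$, and $\chi'(0)\le\log(4\tau)$ by Jensen's inequality. Hence $(\mathbb E_\pi u^q)^{1/q}\le4\tau e^{q/\beta}$.

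Taking $q=\beta/4=\log(3m)$ gives
$$\mathbb E_\pi\max_iu_i\le m^{1/q}\cdot4\tau e^{1/4}\le14\tau.$$
Multiplying by $\beta$ proves the lemma. ∎

*Proof of Lemma 3.1.* Draw $x\sim\pi$ independently of $g$. Since $x\in\Omega$, we have $\mathbb EF(x)\le1$. It suffices to prove
$$\mathbb EF(g)-\mathbb EF(x)\le K\,\mathbb E\|\nabla\psi(x)\|_\infty.$$
For this we may mollify $F$, so that it is smooth with bounded second derivatives and $\|\nabla F\|_1\le K$.

Let $\varphi(\vartheta)=\mathbb EF(x\cos\vartheta+g\sin\vartheta)$. Below, derivatives of $F$ are evaluated at this interpolated point. The density of $\pi$, extended by zero, is continuously differentiable because $\beta>1$. Integration by parts in $g$ and in $x$ gives
$$\mathbb E[g\cdot\nabla F]=\sin\vartheta\;\mathbb E\operatorname{tr}\nabla^2F,\qquad\mathbb E[(x+\nabla\psi(x))\cdot\nabla F]=\cos\vartheta\;\mathbb E\operatorname{tr}\nabla^2F.$$
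The second-order terms cancel in $\varphi'$, leaving
$$\varphi'(\vartheta)=\sin\vartheta\;\mathbb E[\nabla\psi(x)\cdot\nabla F]\le K\sin\vartheta\;\mathbb E\|\nabla\psi(x)\|_\infty.$$
Integrate over $[0,\pi/2]$, apply Lemma A.3, and undo the scaling by $\eta$. ∎
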